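\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Proportional Divisions into Unequal Shares Exist with\\
$2n-2$ Cuts for a Cake and $n+o(n)$ Cuts for a Chore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a cake can be divided proportionally among $n$ agents with arbitrary entitlements using at most $2n-2$ cuts. This matches the lower bound of \citet{SH19} for every $n$ and settles the question left open by \citet{CNS20}, whose upper bound was $3n-4$. The proof uses no fixed-point theorem. Agents join a last-in-first-out queue at random points of the cake, and a time-reversal argument shows that the queue is empty often enough to satisfy the one remaining agent. For a chore, asymptotically half as many cuts suffice: there is a proportional division with $n+O(n^{8/9})$ cuts in which all but $O(n^{8/9})$ agents receive a connected piece. Both results extend, up to one item, to indivisible items on a path. Envy-freeness with unequal shares, in contrast, takes $\Theta(n^2)$ cuts in the worst case.
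\end{abstract}

\section{Introduction}

Land and time lose much of their use when they are handed out in fragments, so a basic goal in cake cutting is to be fair with few cuts. For $n$ agents of equal standing, the best conceivable bound holds. With $n-1$ cuts, each agent can be given one interval so that the division is proportional \citep{DS61} and even envy-free \citep{Str80,Su99}, whether the resource is a desirable cake or an undesirable chore.

These theorems now have discrete counterparts. For indivisible goods on a path, \citet{Bilo22} and \citet{Iga23} rounded Su's topological argument to obtain connected divisions that are envy-free up to one item. \citet{BLV26} and \citet{SL26} independently did the same for chores.

All of these results require equal shares. In many applications, heirs or partners have different entitlements, and workers have different obligations. A connected proportional division can then fail to exist even for two agents, and the question becomes how many cuts are needed. For a cake, \citet{SH19} showed that $2n-2$ cuts may be necessary and that $O(n\log n)$ cuts suffice. \citet{CNS20} lowered the upper bound to $3n-4$ and proposed a topological conjecture that would give $2n-2$. To our knowledge, the gap has remained open. We close it, and we show that the answer for a chore is different.

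\subsection{Our Results and Contributions}

Valuations are additive throughout, and the shares are arbitrary positive reals that sum to one.
\begin{itemize}
\item Every cake has a proportional division with at most $2n-2$ cuts, which is optimal for every $n$ (Theorem~\ref{thm:cake}).
\item Every chore has a proportional division with $n+O(n^{8/9})$ cuts in which all but $O(n^{8/9})$ agents receive a connected piece (Theorem~\ref{thm:chore}). Identical agents already need $n-1$ cuts, so the leading term is optimal.
\item The same bounds hold for indivisible goods or chores on a path, with proportionality up to one item (Corollary~\ref{cor:discrete}).
\item No linear bound holds for envy-freeness: the worst-case number of cuts is $\Theta(n^2)$ for both a cake and a chore (Proposition~\ref{prop:envy}).
\end{itemize}

We outline the ideas and their relation to earlier techniques. Bend the cake into a circle. For two agents, there is a classical rotation argument; see \citet{BJK08}. The first agent takes a random arc worth exactly her share, and on average the second agent values the rest at exactly her own share. For more agents, one could repeat this step on the remainder. This fails for a cake, because the agents value the remainder differently and Jensen's inequality points the wrong way. \citet{CNS20} instead split the cake between two groups that have one agent in common, which costs an extra cut per split.

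We let $n-1$ agents choose their random starting points simultaneously. A knife travels around the circle, and conflicts are resolved in favor of the agent who started most recently. Each of these agents causes two cuts, one where she starts and one where she finishes. We prove that every point is left over for the last agent with probability at least her share. For identical valuations, this is a form of the ballot theorem \citep{Tak67}. The new point is that it survives when each agent has her own measure. Our proof is a volume-preserving injection obtained by running the knife backward, an idea suggested by the reversibility of preemptive last-in-first-out queues \citep{Kel79}. The argument bypasses the topological conjecture of \citet{CNS20}, which we do not resolve.

For a chore, Jensen's inequality points the right way and $2n-2$ cuts are easy to obtain. To approach one cut per agent, we serve long chains of agents on adjacent arcs. A stationary random walk finds a chain that wastes little of their capacity, and one additional arc makes up for the waste.

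\subsection{Other Related Work}

\citet{SW85} bounded the number of arcs in a set on which several measures agree. Their theorem gives envy-free divisions into unequal shares with $O(n^2)$ cuts. \citet{BJK08} studied unequal shares of a pie when each agent must receive one arc. \citet{CF20} studied the number of queries needed for unequal shares, which is a different quantity from the number of cuts in the final division. For indivisible items without connectivity constraints, \citet{AMS20} computed Pareto optimal allocations that are proportional up to one item for arbitrary shares. For equal shares, \citet{KRS26} proved that finding connected envy-free divisions and their discrete relaxations is PPAD-complete under additive valuations.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$ and $x^+=\max\{x,0\}$. There are $n\ge2$ agents. Agent $i$ has a nonatomic Borel probability measure $\mu_i$ on $[0,1]$ and a \emph{share} $\alpha_i>0$, with $\sum_i\alpha_i=1$. The measure describes value for a cake and cost for a chore.

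A \emph{division with $c$ cuts} splits $[0,1]$ into $c+1$ intervals and assigns each interval to an agent. Agent $i$'s \emph{piece} $A_i$ is the union of her intervals. It is \emph{connected} if it is an interval or is empty. Single points have measure zero, so we ignore the ownership of endpoints.

\begin{definition}[Fairness with unequal shares]
A division of a cake is \emph{proportional} if $\mu_i(A_i)\ge\alpha_i$ for all $i$, and \emph{envy-free} if $\mu_i(A_i)/\alpha_i\ge\mu_i(A_j)/\alpha_j$ for all $i,j$. For a chore, both inequalities are reversed.
\end{definition}

In both settings, envy-freeness implies proportionality.

\subsection{The Circle and Random Arcs}

In Sections~\ref{sec:cake} and~\ref{sec:chore}, we assume that every $\mu_i$ is positive on every nondegenerate interval. This loses no generality. Replace $\mu_i$ by $(1-\varepsilon)\mu_i$ plus $\varepsilon$ times Lebesgue measure, and take a proportional division. Let $\varepsilon\to0$ along a sequence on which the order of owners is fixed and the cuts converge. Since the measures are nonatomic, the limit is proportional. Neither the number of cuts nor any agent's number of intervals increases in the limit.

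We also identify $0$ with $1$ and work on the circle $\R/\mathbb{Z}$. A division of the circle with $c$ cuts gives a division of $[0,1]$ with at most $c$ cuts.

\begin{lemma}[Random arcs]\label{lem:arc}
Let $\mu$ be a nonatomic probability measure that is positive on nondegenerate arcs, and let $0<\tau<1$. Draw $y$ from $\mu$, and let $X$ be the arc of $\mu$-measure $\tau$ that starts at $y$. Then the other endpoint of $X$ has distribution $\mu$, and each point lies in $X$ with probability $\tau$. Consequently, $\E\,\rho(X)=\tau$ for every probability measure $\rho$. The same holds for the arc that ends at $y$.
\end{lemma}
\begin{proof}
Reparametrize the circle so that $\mu$ is Lebesgue measure. The first two claims follow from rotation invariance, and the third from Fubini's theorem.
\end{proof}

\section{The Existence of Cake Divisions with $2n-2$ Cuts}\label{sec:cake}

\paragraph{Sweeping.}
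Each agent $j\in[n-1]$ independently draws an \emph{arrival point} $y_j$ from $\mu_j$. These points are almost surely distinct. Agent $n$ draws no point and receives what the others leave. Algorithm~\ref{alg:sweep} moves a knife once around the circle from a starting point $t$.

\begin{algorithm}[h]
\caption{The sweep from $t$}\label{alg:sweep}
\begin{algorithmic}[1]
\REQUIRE A point $t$ and distinct arrival points $y_1,\ldots,y_{n-1}$, represented in $[t,t+1)$.
\STATE Start with an empty stack.
\WHILE{the knife moves continuously from $t$ to $t+1$}
\STATE If the top agent $j$ has collected value $\alpha_j$, pop her, and call the current position $d_j$.
\STATE If the knife is at an arrival point $y_j$, push agent $j$.
\STATE Give the cake under the knife to the top agent, or to agent $n$ if the stack is empty.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

An agent is never affected by those below her in the stack. Thus what agent $j$ has collected by position $x$ depends only on the arrivals in $[y_j,x]$.

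We call $t$ \emph{clear} if the stack is empty when the sweep from $t$ ends. In that case, every $j\in[n-1]$ has received value exactly $\alpha_j$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:clear}
Every fixed point $t$ is clear with probability at least $\alpha_n$.
\end{lemma}
\begin{proof}
We may take $t=0$. Let $F_j(x)=\mu_j([0,x])$ for $x\in[0,1]$, and extend $F_j$ to a homeomorphism of $\R$ by $F_j(x+1)=F_j(x)+1$. The vector $u$ with coordinates $u_j=F_j(y_j)$ is uniform on $[0,1]^{n-1}$.

The \emph{history} of a sweep is its sequence of pushes and pops, without their positions. There are finitely many histories. Say that $\ell$ \emph{interrupts} $j$ if $j$ is on top just before $\ell$ is pushed. If $j$ is eventually popped, her piece is $[y_j,d_j]$ minus the disjoint intervals $[y_\ell,d_\ell]$ of the agents who interrupt her. Hence
\begin{equation}\label{eq:depart}
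F_j(d_j)=u_j+\alpha_j+\sum_{\ell\text{ interrupts }j}\bigl(F_j(d_\ell)-F_j(y_\ell)\bigr).
\end{equation}
Fix a history and apply \eqref{eq:depart} in reverse order of arrival. This expresses $F_j(d_j)-u_j$ as a continuous function of the coordinates of the agents who arrive after $j$. In particular, all events considered below are Borel.

For a fixed history and fixed other coordinates, only finitely many values of $u_j$ make $d_j$ equal to $1$ or to another agent's arrival point. Two pops never coincide, because an interrupted agent always has positive value left to collect. After discarding a null set, we may therefore assume that all pushes and pops occur at distinct points of $(0,1)$.

For $a\in[n-1]$, let $E_a$ be the set of vectors $u$ for which agent $a$ is on top when the sweep ends. If $0$ is not clear, then $u$ lies in some $E_a$. It therefore suffices to prove
\begin{equation}\label{eq:top}
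\operatorname{vol}(E_a)\le\alpha_a .
\end{equation}

Let $u\in E_a$, and let $S=\{j:y_j>y_a\}$. Every agent of $S$ has been popped, and $a$ has collected some value $w\in(0,\alpha_a)$. Define $\Psi(u)=u'$ by
\[
u'_j=\begin{cases}
w&\text{if }j=a,\\
F_j(d_j)&\text{if }j\in S,\\
u_j&\text{otherwise.}
\end{cases}
\]
We have $u'_a\in[0,\alpha_a]$ and $u'_j\in[0,1]$ for $j\ne a$, so $\Psi(E_a)$ lies in a box of volume $\alpha_a$. We now establish two properties of $\Psi$.

\medskip
\emph{Property 1: $\Psi$ preserves volume on each history.}
Fix a history that ends with $a$ on top. It determines $S$ and all interruptions, and
\begin{equation}\label{eq:w}
w=1-u_a-\sum_{\ell\text{ interrupts }a}\bigl(F_a(d_\ell)-F_a(y_\ell)\bigr).
\end{equation}
List the coordinates in reverse order of arrival. By \eqref{eq:depart} and \eqref{eq:w}, each $u'_j$ equals $\pm u_j$ plus a continuous function of the coordinates listed before $u_j$. These formulas make sense on all of $\R^{n-1}$. They define a composition of reflections and of shears that each change one coordinate. Such a map is a homeomorphism, and it preserves volume by Fubini's theorem.

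\medskip
\emph{Property 2: $\Psi$ is injective on all of $E_a$.}
We recover $u$ from $u'$ without knowing the history. Put $p_j=F_j^{-1}(u'_j)$ for $j\ne a$. Run a sweep \emph{leftward} from $1$. Initially the stack contains only $a$, who is to collect value $u'_a$. Each $j\ne a$ is pushed at $p_j$ and is to collect value $\alpha_j$. Stop when $a$ is popped. This procedure depends only on $u'$.

We claim that it retraces the original sweep on $[y_a,1]$: between consecutive events, its stack equals the part of the original stack from $a$ upward. This holds near $1$, and we proceed by induction over the events from right to left.

An agent $j\notin S\cup\{a\}$ has $p_j=y_j<y_a$ and plays no role on $[y_a,1]$. An agent $j\in S$ is pushed at $p_j=d_j$, where the original sweep popped her. As long as the stacks agree, each $j\in S\cup\{a\}$ collects her original piece from right to left. That piece has exactly the value she is now to collect, and it contains a nondegenerate interval starting at $y_j$. Since $\mu_j$ is positive on nondegenerate intervals, she is popped exactly at $y_j$. This proves the claim.

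The leftward sweep thus reveals $y_a$, the set $S$, and $y_j$ for each $j\in S$. Every other agent has $y_j=p_j$. So $u'$ determines $u$.

\medskip
Partition $E_a$ by history. By the two properties, $\Psi$ maps each part to a set of the same volume, and these images are disjoint subsets of a box of volume $\alpha_a$. This proves \eqref{eq:top}. Hence $0$ is clear with probability at least $1-\sum_{a<n}\alpha_a=\alpha_n$.
\end{proof}

\begin{theorem}\label{thm:cake}
For any $n\ge2$ agents with arbitrary shares, a cake has a proportional division with at most $2n-2$ cuts. For every $n$, some instance requires this many cuts.
\end{theorem}
\begin{proof}
Let $C$ be the random set of clear points. By Lemma~\ref{lem:clear} and Fubini's theorem,
\[
\E\,\mu_n(C)=\int\Pr[t\text{ is clear}]\,d\mu_n(t)\ge\alpha_n .
\]
Fix distinct arrival points for which $\mu_n(C)\ge\alpha_n$. Choose $t_0\in C$, and let $(A_1,\ldots,A_n)$ be the division produced by the sweep from $t_0$. Then $\mu_j(A_j)=\alpha_j$ for all $j<n$. The sweep begins and ends with an empty stack, so on the circle the owner changes only at the $2n-2$ points $y_j$ and $d_j$.

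It remains to satisfy agent $n$. Suppose that $y_j<t<d_j$ in this sweep. The sweep from $t$ can be represented on $[t-1,t]$. It pushes $j$ at $y_j$ and sees the same arrivals between $y_j$ and $t$. Thus $j$ is still on the stack when it ends, and $t$ is not clear. So $C$ avoids every interval $(y_j,d_j)$, which means that $C\subseteq A_n$ up to finitely many points. Therefore $\mu_n(A_n)\ge\alpha_n$.

For the lower bound, we recall the example of \citet{SH19}. Split $[0,1]$ into $2n-1$ consecutive cells. Agent $j<n$ values only cell $2j$. Agent $n$ values each odd cell at $1/n$ and has share $\alpha_n>1-1/n$. Agent $n$ needs part of every odd cell, and agent $j$ needs part of cell $2j$. Any proportional division therefore has at least $2n-1$ intervals.
\end{proof}

\section{The Existence of Almost Connected Chore Divisions}\label{sec:chore}

\paragraph{Rounds.}
We divide a chore in rounds. A \emph{round} hands out finitely many disjoint arcs whose union $Z$ leaves a nondegenerate arc uncovered. It credits each agent $j$ with an amount $w_j\le\alpha_j$ that is at least the cost of what she receives. She \emph{retires} if $w_j=\alpha_j$. Writing $z_j=\mu_j(Z)$, we call the round \emph{valid} if
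\begin{equation}\label{eq:valid}
\sum_j\frac{\alpha_j-w_j}{1-z_j}\ge1 .
\end{equation}
After a valid round, glue the uncovered arcs into a new circle. Give each remaining agent $j$ the measure $\mu_j/(1-z_j)$, and scale the terms of \eqref{eq:valid} down so that they become shares summing to one. A proportional division of the new instance costs agent $j$ at most $\alpha_j-w_j$ in her original measure. It therefore completes the round to a proportional division of the original chore. The total number of cuts is at most the sum of the numbers in the two stages.

\begin{lemma}\label{lem:single}
There is always a valid round in which one agent receives one arc and retires.
\end{lemma}
\begin{proof}
Give agent $1$ a random arc of cost $\alpha_1$ as in Lemma~\ref{lem:arc}. Then $\E\,z_j=\alpha_1$ for every $j$. By Jensen's inequality, the expected left side of \eqref{eq:valid} is at least $\sum_{j>1}\alpha_j/(1-\alpha_1)=1$.
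\end{proof}

This already gives $2n-2$ cuts. When there are many agents, a round can be almost twice as economical.

\begin{lemma}\label{lem:chain}
For an integer $k\ge1$, put
\[
M=56k^2,\qquad q=kM^3,\qquad K=1+k+20k^3M^2+q .
\]
If $n\ge101kK$, there is a valid round in which at least $k$ agents retire, and the number of cuts plus the number of agents who retire without an arc is at most $k+3$.
\end{lemma}
\begin{proof}
Let $P$ consist of $K$ agents with the smallest shares, and let $\delta$ be the largest share in $P$. Then
\[
\delta\le\frac1{n-K+1}\le\frac1{100kK}.
\]
Only agents of $P$ will receive arcs or credit. Reparametrize the circle so that length, denoted by $|\cdot|$, is the probability measure proportional to $\sum_{j\notin P}\alpha_j\mu_j$.

For a round, put $\zeta=|Z|$ and $W=\sum_jw_j$. Convexity gives
\[
\frac1{1-z_j}\ge\frac1{1-\zeta}+\frac{z_j-\zeta}{(1-\zeta)^2},
\]
and our choice of length gives $\sum_{j\notin P}\alpha_j(z_j-\zeta)=0$. So the round is valid whenever
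\begin{equation}\label{eq:test}
(\zeta-W)(1-\zeta)\ge\sum_{j\in P}\alpha_j(\zeta-z_j)^+ .
\end{equation}

\paragraph{The additional arc.}
Define
\[
\Gamma_0=\max\{\,|Y|-\mu_j(Y): j\in P,\ Y\text{ is an arc},\ \mu_j(Y)\le\alpha_j\,\}.
\]
If $U$ is a union of at most $r$ disjoint arcs, then cutting it into arcs of cost at most $\alpha_j$ shows that
\begin{equation}\label{eq:deviation}
|U|-\mu_j(U)\le\Gamma_0\Bigl(\frac{\mu_j(U)}{\alpha_j}+r\Bigr)\qquad\text{for all }j\in P.
\end{equation}
If $\Gamma_0=0$, then every $\mu_j$ with $j\in P$ equals length. Giving $k$ of these agents consecutive arcs whose lengths are their shares satisfies \eqref{eq:test}, and we are done.

Otherwise, put $\Gamma=\min\{\Gamma_0,2k\delta\}>0$. By shrinking a maximizing arc if necessary, we find $g\in P$ and an arc $Y$ with
\[
\mu_g(Y)\le\alpha_g,\qquad |Y|=\mu_g(Y)+\Gamma\le(2k+1)\delta .
\]
It suffices to find a set $J\subseteq P\setminus\{g\}$ of $k$ agents and an arc $X$, possibly empty and disjoint from $Y$, such that
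\begin{itemize}
\item[(a)] $X$ can be divided so that each $j\in J$ receives at most one arc, of cost at most $\alpha_j$;
\item[(b)] $\sum_{j\in J}\alpha_j-\Gamma/2\le|X|\le2k\delta$.
\end{itemize}
Indeed, divide $X$ as in (a) and retire $J$. Give $Y$ to $g$ with credit $\mu_g(Y)$. If $e$ agents of $J$ receive nothing, this uses at most $k-e+3$ cuts. We have $\zeta\le5k\delta\le1/20$ and $\zeta-W\ge\Gamma/2$, so the left side of \eqref{eq:test} exceeds $\Gamma/4$. For each $j\in P$,
\[
\alpha_j(\zeta-z_j)^+\le\Gamma(\zeta+2\delta).
\]
This is immediate if $z_j\ge\zeta$ or $\Gamma=2k\delta$, and otherwise follows from \eqref{eq:deviation} with $r=2$. The right side of \eqref{eq:test} is thus at most $7kK\delta\Gamma<\Gamma/4$, and the round is valid.

We now find $J$ and $X$. By the choice of $K$, one of the following cases applies to the agents of $P\setminus\{g\}$.

\medskip
\emph{Case 1: At least $k$ agents have shares at most $\Gamma/(2k)$.}
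Let $J$ consist of $k$ of them, and take $X=\emptyset$.

\medskip
\emph{Case 2: At least $20k^3M^2$ agents have shares in $(\Gamma/(2k),M\Gamma]$.}
This range is covered by $4kM$ intervals of length $\Gamma/(4k)$. So there is an $\alpha$ in the range such that some $5k^2M$ agents have shares in $[\alpha,\alpha+\Gamma/(4k)]$.

Take a uniformly random arc $X$ of length $k\alpha-\Gamma/4$. For each of these agents $j$, Lemma~\ref{lem:arc} and Markov's inequality give
\[
\Pr[\mu_j(X)\le k\alpha]\ge\frac{\Gamma}{4k\alpha}\ge\frac1{4kM}.
\]
The probability that $X$ meets $Y$ is at most $5k\delta\le1/(20kM)$. So, with probability at least $1/(5kM)$, the arc avoids $Y$ and costs $j$ at most $k\alpha$. By averaging, some $X$ avoids $Y$ and has cost at most $k\alpha$ for $k$ of the agents. Let $J$ be these agents. Then (b) holds.

For (a), use the moving-knife rule. Among the unserved agents of $J$, choose the one who can take the longest prefix of the remaining arc at cost at most $\alpha$, and give her that prefix. Either it exhausts $X$, or it costs every unserved agent at least $\alpha$. Thus $X$ is exhausted within $k$ steps.

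\medskip
\emph{Case 3: There is a set $Q$ of $q$ agents with shares greater than $M\Gamma$.}
Here $\Gamma<\delta$, and hence $\Gamma=\Gamma_0$. Put $\bar\mu=\frac1q\sum_{j\in Q}\mu_j$ and $\tau=\Gamma/M$. Let $\pi$ be the distribution of a pair $(j,y)$ in which $j$ is uniform on $Q$ and $y$ is drawn from $\mu_j$.

We construct random pairs $(j_1,y_1),\ldots,(j_k,y_k)$, starting with $(j_1,y_1)\sim\pi$. Given $(j_s,y_s)$, let $X_s=[y_s,x_s]$ be the arc with $\mu_{j_s}(X_s)=\alpha_{j_s}$. Let $I_s$ be the arc of $\bar\mu$-measure $\tau$ that ends at $x_s$. Draw the next pair from $\pi$ conditioned on $y_{s+1}\in I_s$.

Every pair has distribution $\pi$. Indeed, if $(j_s,y_s)\sim\pi$, then Lemma~\ref{lem:arc} shows that $x_s\sim\bar\mu$ and that each point lies in $I_s$ with probability $\tau$. The event on which we condition always has $\pi$-probability $\tau$, so the next pair again has distribution $\pi$.

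Call an outcome \emph{bad} if an agent is repeated or some $X_s$ meets $Y$. We bound its probability in three steps.

(3a): \emph{Crowded pairs.} Let $B(y)$ be the union of the two arcs of $\bar\mu$-measure $\tau$ with endpoint $y$. Call $(j,y)$ \emph{crowded} if $\mu_j(B(y))>2M\Gamma$. Under $\pi$ we have $\E|B(y)|=2\tau$, so $|B(y)|>\Gamma$ has probability at most $2/M$. If $(j,y)$ is crowded and $|B(y)|\le\Gamma$, then one of the two arcs of $\mu_j$-measure $M\Gamma$ with endpoint $y$ has length at most $\Gamma$. The length $L$ of either arc has mean $M\Gamma$, and $L\le(M+1)\Gamma$ because $M\Gamma<\alpha_j$. Markov's inequality for $(M+1)\Gamma-L$ gives $\Pr[L\le\Gamma]\le1/M$. Hence each pair is crowded with probability at most $4/M$.

(3b): \emph{Repetitions.} Condition on the first $s$ pairs, and fix $j\in Q$. If $(j,y)$ is uncrowded for some $y\in I_s$, then $I_s\subseteq B(y)$ and $\mu_j(I_s)\le2M\Gamma$. So the next pair is uncrowded and has agent $j$ with probability at most $2M\Gamma/(q\tau)=2/(kM)$. Summing over the $\binom k2$ choices of two steps, an uncrowded pair repeats an earlier agent with probability at most $k/M$.

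(3c): \emph{Meeting $Y$.} Applying \eqref{eq:deviation} to the complement of $Y$ gives $\mu_j(Y)\le|Y|+1/M+\Gamma$ for $j\in Q$. Given $j_s=j$, the arc $X_s$ meets $Y$ with probability at most $\mu_j(Y)+\alpha_j\le1/M+4\delta\le2/M$.

Altogether, an outcome is bad with probability at most $7k/M=1/(8k)$. Now lift the construction to $\R$ so that $y_s<x_s<y_s+1$ and $x_s-1<y_{s+1}\le x_s$, and put
\[
D=x_k-y_1-\sum_{s=1}^k\alpha_{j_s}
 =\sum_{s=1}^k\bigl(|X_s|-\alpha_{j_s}\bigr)-\sum_{s=1}^{k-1}(x_s-y_{s+1}).
\]
Always $D\le k\Gamma$. By Lemma~\ref{lem:arc}, each $|X_s|-\alpha_{j_s}$ has mean zero, and $\E(x_s-y_{s+1})\le\E|I_s|=\tau$. Thus $\E D\ge-k\tau\ge-\Gamma/56$. If every outcome that is not bad had $D<-\Gamma/2$, we would get
\[
\E D\le-\frac78\cdot\frac\Gamma2+\frac{k\Gamma}{8k}=-\frac{5\Gamma}{16},
\]
a contradiction.

Fix an outcome that is not bad and has $D\ge-\Gamma/2$. Let $J=\{j_1,\ldots,j_k\}$ and $X=[y_1,x_k]$. This arc has positive length and satisfies (b). Assign each $p\in X$ to $j_s$, where $s$ is the first index with $p\le x_s$. Then $p\in X_s$, because either $s=1$ or $y_s\le x_{s-1}<p$. So each $j_s$ receives a possibly empty subarc of $X_s$. This proves (a) and shows that $X$ avoids $Y$.
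\end{proof}

\begin{theorem}\label{thm:chore}
For any $n$ agents with arbitrary shares, a chore has a proportional division with at most $n+O(n^{8/9})$ cuts in which all but $O(n^{8/9})$ agents receive a connected piece.
\end{theorem}
\begin{proof}
Fix $k=\lceil n^{1/9}\rceil$, so that $101kK=O(k^8)$. Apply Lemma~\ref{lem:chain} while at least $101kK$ agents remain. Then apply Lemma~\ref{lem:single} until one agent remains, and give her the rest. All rounds are valid, so the division is proportional.

Let $c$ be the number of cuts and $e$ the number of agents with empty pieces. Then
\[
c+e\le\frac nk(k+3)+O(k^8)=n+O(n^{8/9}).
\]
On $[0,1]$, at most $c+1$ intervals are shared by the $n-e$ agents with nonempty pieces. So at most $c+1-(n-e)=O(n^{8/9})$ agents receive more than one interval.
\end{proof}

\section{Indivisible Items and Envy-Freeness}

We now return to a set $V$ of indivisible items on a path. Each agent $i$ has a nonnegative additive function $f_i$, which gives values for goods and costs for chores. An allocation of goods is \emph{proportional up to one item} (PROP1) if every agent $i$ has value at least $\alpha_if_i(V)$ after adding at most one item. An allocation of chores is PROP1 if every agent $i$ has cost at most $\alpha_if_i(V)$ after removing at most one item. A \emph{block} is a maximal run of consecutive items with the same owner.

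\begin{corollary}\label{cor:discrete}
For arbitrary shares, goods on a path have a PROP1 allocation with at most $2n-1$ blocks. Chores on a path have a PROP1 allocation with at most $n+O(n^{8/9})$ blocks in which all but $O(n^{8/9})$ agents receive at most one block.
\end{corollary}
\begin{proof}
Represent the items by consecutive cells of $[0,1]$, and let $\mu_i$ spread mass $f_i(v)/f_i(V)$ uniformly over the cell of $v$. If $f_i(V)=0$, use Lebesgue measure. Apply Theorem~\ref{thm:cake} or Theorem~\ref{thm:chore}, and let $x_{iv}$ be the fraction of cell $v$ that agent $i$ receives.

We use the rounding of \citet{BCKM13}. For each agent $i$, rank the items in nonincreasing order of $f_i$. By integrality of network flows, there is an allocation that gives $v$ to $i$ only if $x_{iv}>0$, and in which the number of items that $i$ receives from each prefix $T$ of her ranking is $\sum_{v\in T}x_{iv}$ rounded up or down.

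For goods, let $v$ be the first item in $i$'s ranking that she does not receive. Rounding does not lower her count on a prefix that ends before $v$, and lowers it by at most one on any other prefix. Summation by parts shows that she loses at most $f_i(v)$. For chores, let $v$ be the first item that she receives. The same argument shows that her cost rises by at most $f_i(v)$. If no such $v$ exists, she is already satisfied. So the allocation is PROP1.

Each cell goes to an agent who owned part of it. Hence the number of blocks is at most the number of intervals, and an agent with a connected piece receives at most one block.
\end{proof}

With equal shares, envy-freeness needs no more cuts than proportionality in the worst case. This is no longer true for unequal shares.

\begin{proposition}\label{prop:envy}
For both a cake and a chore, the worst-case number of cuts needed for an envy-free division with arbitrary shares is $\Theta(n^2)$.
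\end{proposition}
\begin{proof}
The upper bound is known. For $n\ge2$ nonatomic probability measures on a circle and any $\tau\in[0,1]$, some union of at most $n-1$ arcs has measure $\tau$ under all of them \citep{SW85}. Applying this $n-1$ times, and gluing the remainder each time, gives a division with $\mu_i(A_j)=\alpha_j$ for all $i,j$ and at most $2(n-1)^2$ cuts.

For the lower bound, put $m=\lfloor n/2\rfloor$ and $N=8m^4$. Split $[0,1]$ into $Nm$ equal cells, colored cyclically with $m$ colors. Each of the $m$ \emph{large} agents has the uniform measure on the cells of her own color. The other $n-m$ agents are \emph{small} and have Lebesgue measure $|\cdot|$, which is the average of the large agents' measures. Each small agent has share $\varepsilon=1/(4Nm^2)$. The large agents split the rest equally, so each has a share $\alpha\ge1/(2m)$.

We show that an envy-free division has at least $m^2/4$ intervals. We may assume that it has at most $m^2$. A large agent's measure of an interval differs from its length by at most $1/N$. For a whole piece, the difference is then at most $\eta=m^2/N=1/(8m^2)$. Fix a small agent $i$.

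For a cake, proportionality gives $|A_i|\ge\varepsilon$. For every large agent $j$,
\[
\frac{\mu_j(A_i)}\varepsilon\le\frac{\mu_j(A_j)}\alpha\le\frac{|A_j|+\eta}\alpha
\le\frac{|A_i|}\varepsilon+1\le\frac{2|A_i|}\varepsilon .
\]
Since the average of the numbers $\mu_j(A_i)$ is $|A_i|$, the piece $A_i$ meets at least $m/2$ colors. Averaging the first inequality also gives $|A_i|\le\varepsilon/\alpha<1/(Nm)$.

For a chore, proportionality gives $|A_i|\le\varepsilon$ for all small $i$ and $|A_j|\le\alpha+\eta$ for all large $j$. The lengths sum to one, so $\mu_j(A_j)\ge\alpha-m\eta>0$ for every large $j$. Envy-freeness now forces $\mu_j(A_i)>0$, so $A_i$ meets every color.

In both settings $A_i$ is shorter than a cell, so each of its intervals meets at most two colors. Each of the at least $m$ small agents therefore receives at least $m/4$ intervals.
\end{proof}

\section{Conclusion}

We have shown that the worst-case number of cuts for a proportional division into unequal shares is exactly $2n-2$ for a cake and $n+o(n)$ for a chore. Cakes and chores thus differ by an asymptotic factor of two, although both need $n-1$ cuts when shares are equal.

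Two questions remain. We have not determined the exact number for a chore, and we do not know whether $n+O(1)$ cuts suffice. In addition, Theorem~\ref{thm:cake} obtains suitable arrival points by averaging. We do not know whether a proportional division with $2n-2$ cuts can be computed in polynomial time for piecewise-constant densities.

\end{document}
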